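\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pv}{\mathrm{p.v.}}
\usepackage{mathrsfs}

\title[Bers theorem for nonlocal minimal graphs]{Bers theorem for exterior solutions to the nonlocal minimal surface equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behavior at infinity of solutions to the nonlocal minimal surface equation outside a compact subset of $\R^n$, $n\geq2$, with no growth assumption. Either the solution is an affine function plus a multiple of a fundamental solution and a smaller error, or all its blow-downs are singular vertical cylinders and it grows at a superlinear power rate on both sides. This yields nonlocal versions of the theorems of Bers and Simon. We also prove that the exterior Dirichlet problem has exactly one solution for each asymptotic hyperplane.
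\end{abstract}

\maketitle

\section{Introduction}

A basic question about a rigidity theorem for entire solutions is how much of it survives when the equation is known only near infinity. For the minimal surface equation, the rigidity theorem is Bernstein's. Its exterior version was proved by Bers in the plane and by Simon in higher dimensions.

\begin{theorem}\cite{Ber51,Sim87}\label{thm-classical}
Let $2\leq n\leq7$. If $u$ solves the minimal surface equation outside a compact subset of $\R^n$, then $\nabla u$ has a finite limit at infinity.
\end{theorem}

The range of dimensions is optimal by Bombieri--De Giorgi--Giusti~\cite{BDG69}. In every dimension, Simon showed that the conclusion can fail only if the tangent cones at infinity are singular vertical cylinders. We refer to Schoen~\cite{Sch83} for the expansion of a flat end, to Kuwert~\cite{Kuw93} for the exterior Dirichlet problem, and to Fern\'andez-Real--Florit-Simon--Serra~\cite{FFS26} for a recent approach to flat ends by improvement of flatness in annuli.

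Nonlocal minimal surfaces were introduced by Caffarelli--Roquejoffre--Savin~\cite{CRS10} as minimizers of the fractional perimeter of order $s\in(0,1)$. For the graph of $u:\R^n\to\R$, the Euler--Lagrange operator is
\begin{equation*}
\cH u(x)=2\,\pv\int_{\R^n}G\left(\frac{u(x)-u(y)}{|x-y|}\right)\frac{\mathrm{d}y}{|x-y|^{n+s}},\qquad G(t)=\int_0^t\frac{\mathrm{d}\tau}{(1+\tau^2)^{(n+1+s)/2}}.
\end{equation*}
Much is known about entire solutions of $\cH u=0$. Figalli--Valdinoci~\cite{FV17} proved that they are affine if $\R^n$ contains no singular $s$-minimal cone. This is the case for $n=2$ by Savin--Valdinoci~\cite{SV13}, and for $n\leq7$ and $s$ close to $1$ by Caffarelli--Valdinoci~\cite{CV13}. In all dimensions, entire solutions are affine if they are Lipschitz (Farina--Valdinoci~\cite{FaV19}), grow at most linearly (Cabr\'e--Cozzi~\cite{CC19}), or satisfy a one-sided linear bound (Cozzi--Farina--Lombardini~\cite{CFL21}). Nonaffine entire solutions have recently been constructed for $n=8$ and all $s$ by del Pino--Wei~\cite{dPW26}, and for $n=7$ and small $s$ by Gui--Qian--Wei--Zhao~\cite{GQWZ26}.

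These rigidity results use the equation in the whole space. Small exceptional sets are removable by Kim~\cite{Kim25}, but to our knowledge the behavior of solutions outside a general compact set has remained open, even for $n=2$. We settle this problem here.

Throughout, $n\geq2$, $s\in(0,1)$, and $K\subset\R^n$ is compact. An \emph{exterior solution} is a function $u\in L^\infty_{\mathrm{loc}}(\R^n)\cap C^\infty(\R^n\setminus K)$ with $\cH u=0$ in $\R^n\setminus K$. Weak solutions are smooth (Theorem~\ref{thm-graphs}), and no growth condition is needed because $G$ is bounded. The \emph{flux} of $u$ is
\begin{equation}\label{eq-flux}
\cF(u)\coloneqq\int_{\R^n}\int_{\R^n}G\left(\frac{u(x)-u(y)}{|x-y|}\right)\frac{\eta(x)-\eta(y)}{|x-y|^{n+s}}\dd y\dd x,
\end{equation}
where $\eta\in C^\infty_c(\R^n)$ equals $1$ near $K$. By the equation, it does not depend on $\eta$. A \emph{blow-down} of $u$ is an $L^1_{\mathrm{loc}}$ limit of the sets $R_j^{-1}\{x_{n+1}<u(x)\}$ with $R_j\to\infty$. We write $D_R$ for the ball of radius $R$ in $\R^n$, and $\kappa=\kappa(n,s)>0$ for the constant in \eqref{eq-L} below.

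Our main result is the following alternative.

\begin{theorem}\label{thm-main}
There exists $\delta=\delta(n,s)>0$ such that every exterior solution $u$ satisfies exactly one of the following.
\begin{enumerate}[(a)]
\item There are $a\in\R^n$ and $b\in\R$ such that, as $|x|\to\infty$,
\begin{equation*}
u(x)=a\cdot x+b+\frac{\kappa(1+|a|^2)\cF(u)}{(|x|^2+(a\cdot x)^2)^{(n-1-s)/2}}+O(|x|^{s-n}),\qquad\nabla u(x)=a+O(|x|^{s-n}).
\end{equation*}
\item Every blow-down has the form $F\times\R$, where $F$ is $s$-minimal in $\R^n$ and $\partial F$ is singular at the origin. Moreover, for some $c>0$ and all large $R$,
\begin{equation*}
|\{x\in D_R:\pm u(x)>R^{1+\delta}\}|\geq cR^n
\end{equation*}
for both signs, and $|\{x\in D_R:|u(x)|\leq R^{1+\delta}\}|=o(R^n)$.
\end{enumerate}
\end{theorem}

A tangent cone of $F$ in (b) is a singular $s$-minimal cone in $\R^n$. This gives the counterpart of Theorem~\ref{thm-classical}.

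\begin{corollary}[Nonlocal Bers theorem]\label{cor-Bers}
Suppose that every nontrivial $s$-minimal cone in $\R^n$ is a half-space. Then every exterior solution satisfies \textup{(a)}. In particular, this holds for $n=2$ and all $s$, and for $n\leq7$ and $s$ close to $1$.

For arbitrary $n$ and $s$, \textup{(a)} holds if $u_+(x)=o(|x|^{1+\delta})$ or $u_-(x)=o(|x|^{1+\delta})$ as $|x|\to\infty$.
\end{corollary}

Any further flatness theorem for cones enlarges the first range; for $\R^3$, see the preprint \cite{R3}. Some restriction is necessary, since the entire solutions of \cite{dPW26,GQWZ26} satisfy (b).

Our second result shows that the asymptotic hyperplane can be chosen freely and determines the solution.

\begin{theorem}\label{thm-Dirichlet}
Assume that $\mathcal{H}^{n-s}(\partial K)=0$, and let $\varphi\in L^\infty(K)$. For every $(a,b)\in\R^n\times\R$ there is exactly one exterior solution $u$ with $u=\varphi$ on $K$ and $u(x)-a\cdot x-b\to0$ as $|x|\to\infty$.
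\end{theorem}

Thus, when there are no singular cones, the set of \emph{all} exterior solutions with datum $\varphi$ is in bijection with $\R^{n+1}$. As usual for this equation, $u$ may jump across $\partial K$; see Dipierro--Savin--Valdinoci~\cite{DSV17}.

Let us indicate where the difficulties lie. An entire minimizer with a flat blow-down is itself flat. This is false for exterior solutions. Their flat blow-downs could a priori rotate with the scale or be vertical, and a vertical hyperplane runs along the cylinder $K\times\R$, where the subgraph is not known to be minimizing. We prove a regularity estimate that holds across this cylinder, and then improve flatness towards infinity. If no blow-down is flat, we show that the potential of the nonlocal Jacobi operator is at least $c|X|^{-1-s}$ at \emph{every} distant point $X$ of the graph. A power of $|X|$ is then a subsolution, and we compare it with the vertical component of the normal. The comparison is made in a large ball at the cost of a tail term, as in the localized maximum principle of Kim--Lee~\cite[Theorem~1.7]{KL25}. A growth gap for entire anisotropic minimal graphs, in the local setting, is due to Yang~\cite{Yan26}.

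The exponent $\delta$ comes from a compactness argument and is not explicit. We do not treat $n=1$, where the fundamental solution grows, or data that are unbounded on $K$.

Section~\ref{sec-prelim} records the known results that we use, and Section~\ref{sec-compact} proves compactness of rescaled exterior solutions. Alternatives (a) and (b) are obtained in Sections~\ref{sec-flat} and~\ref{sec-sing}, respectively. Section~\ref{sec-Dirichlet} contains the proof of Theorem~\ref{thm-Dirichlet}.

\section{Preliminaries}\label{sec-prelim}

We write $X=(x,x_{n+1})$ and $Y=(y,y_{n+1})$ for points of $\R^{n+1}$, and $B_r(X)$ for its balls. We set
\begin{equation*}
\sigma=1+s,\qquad k(Z)=|Z|^{-n-\sigma},\qquad\langle x\rangle=(1+|x|^2)^{1/2},\qquad\Pi_0=\{x_{n+1}<0\},
\end{equation*}
and $q_u(x,y)=(u(x)-u(y))/|x-y|$. Note that $\sigma<n$. A constant is \emph{universal} if it depends only on $n$ and $s$. Other constants, and the meaning of ``large'', may depend on $u$. Sets are identified up to null sets, and $\partial F$ is the measure-theoretic boundary.

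A set $F\subset\R^{n+1}$ is \emph{$s$-minimal} in a bounded open set $U$ if
\begin{equation*}
P_s(F;U)=\iint_{(\R^{n+1})^2\setminus(U^c)^2}\chi_F(X)\chi_{F^c}(Y)k(X-Y)\dd X\dd Y
\end{equation*}
is finite and least among all sets that agree with $F$ outside $U$. It is $s$-minimal in an unbounded open set if this holds for all $U$ compactly contained in it. The nonlocal mean curvature at a smooth point $X\in\partial F$ is
\begin{equation*}
H_F(X)=\pv\int_{\R^{n+1}}(\chi_{F^c}-\chi_F)(Y)k(Y-X)\dd Y.
\end{equation*}
If $F$ is the subgraph of $u$, then $H_F(x,u(x))=\cH u(x)$. For a Lipschitz function $\phi$ with compact support in an open set where $u$ is smooth, symmetrization gives
\begin{equation}\label{eq-weak}
\int\phi\,\cH u\dd x=\iint G(q_u)\frac{\phi(x)-\phi(y)}{|x-y|^{n+s}}\dd y\dd x.
\end{equation}
We call $u\in W^{s,1}(\Omega)$ a weak solution in $\Omega$ if the right-hand side vanishes for all $\phi\in C^\infty_c(\Omega)$.

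\begin{theorem}[{\cite[Theorems~1.3, 1.4 and~1.10]{CL21}, \cite[Theorem~1.1]{CC19}}]\label{thm-graphs}
Let $\Omega\subset\R^n$ be a bounded Lipschitz open set. For $u\in L^\infty_{\mathrm{loc}}(\R^n)$ the following are equivalent: $u$ is a weak solution in $\Omega$; $u\in C^\infty(\Omega)$ and $\cH u=0$ in $\Omega$; the subgraph of $u$ is $s$-minimal in $\Omega\times\R$. In this case $|\nabla u(x)|$ is bounded in terms of $n$, $s$, $\operatorname{dist}(x,\partial\Omega)$ and $\operatorname{osc}_\Omega u$. Every locally bounded datum on $\Omega^c$ extends to such a solution.
\end{theorem}

The \emph{flatness} $\beta_F(X,r)$ is the least $\beta\geq0$ for which there is a half-space $\Pi$ with $X\in\partial\Pi$ and
\begin{equation*}
(F\triangle\Pi)\cap B_r(X)\subset\{Y:\operatorname{dist}(Y,\partial\Pi)\leq\beta r\}.
\end{equation*}
We say that $F_j\to F$ \emph{strongly} if $\chi_{F_j}\to\chi_F$ in $L^1_{\mathrm{loc}}$ and every limit point of a sequence $Y_j\in\partial F_j$ lies in $\partial F$. In this case the definitions give, for $r_j\to r>0$,
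\begin{equation}\label{eq-semicont}
\beta_F(0,r)\leq\liminf_j\beta_{F_j}(0,r_j)\leq\limsup_j\beta_{F_j}(0,r_j)\leq2\beta_F(0,2r).
\end{equation}

In the next theorem, the bound on the classical perimeter is due to Cinti--Serra--Valdinoci~\cite{CSV19}, and the rest to \cite{CRS10}.

\begin{theorem}\label{thm-min}
There are universal constants $c,C,\varepsilon_0,\alpha>0$ with the following properties.
\begin{enumerate}[(i)]
\item If $F$ is $s$-minimal in $B_{2r}(X)$ and $X\in\partial F$, then $F\cap B_r(X)$ and $B_r(X)\setminus F$ have measure at least $cr^{n+1}$, and $\operatorname{Per}(F;B_r(X))\leq Cr^n$.
\item Any sequence of $s$-minimal sets in $\R^{n+1}$ has a subsequence converging strongly to an $s$-minimal set.
\item If $F$ is $s$-minimal in $\R^{n+1}$, $0\in\partial F$, and $\beta_F(0,1)\leq\varepsilon_0$, then $\beta_F(0,r)\leq Cr^\alpha$ for $r\leq1$.
\item Blow-ups of an $s$-minimal set at a boundary point are $s$-minimal cones, and the point is regular if one of them is a half-space. If $F\times\R$ is $s$-minimal in $\R^{n+1}$, then $F$ is $s$-minimal in $\R^n$.
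\end{enumerate}
\end{theorem}

The linearization of $\cH$ at $0$ is a positive multiple of $(-\Delta)^{\sigma/2}$. We denote this operator and its fundamental solution by
\begin{equation}\label{eq-L}
Lf(x)=2\,\pv\int_{\R^n}\frac{f(x)-f(y)}{|x-y|^{n+\sigma}}\dd y,\qquad\Phi(x)=\kappa|x|^{\sigma-n},\qquad L\Phi=\delta_0.
\end{equation}

\begin{theorem}\label{thm-linear}
Let $\int|v|\langle x\rangle^{-n-\sigma}\dd x<\infty$. Suppose that $v\in C^1(\R^n\setminus\{0\})$ is bounded near the origin and is a weak solution of $Lv=0$ in $\R^n\setminus\{0\}$. Then $v$ is affine.
\end{theorem}

Indeed, by the B\^ocher theorem \cite[Theorem~1.6]{KL25}, $v$ is a multiple of $\Phi$ plus a function that solves the equation across the origin. The multiple vanishes since $v$ is bounded there. Entire solutions are affine by Fall~\cite{Fal16}.

\section{Compactness of rescaled exterior solutions}\label{sec-compact}

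In this section, we show that the cylinder over $K$ disappears in every limit taken at large scales or at distant points.

From now until the end of Section~\ref{sec-sing}, we fix an exterior solution $u$ and $\rho>0$ with $K\subset D_\rho$. Choose $\tilde u\in C^\infty(\R^n)$ with $\tilde u=u$ outside $D_\rho$ and $\tilde u(0)=0$. Let $E^0$ and $E$ be the subgraphs of $u$ and $\tilde u$. Let $\Sigma=\partial E$, let $\nu$ be its upward unit normal, and put $T=\overline D_{2\rho}\times\R$. Then $0\in\Sigma$, the set $E\triangle E^0$ is bounded, and $H_{E^0}=0$ on $\Sigma\setminus T$. By Theorem~\ref{thm-graphs}, $E^0$ is $s$-minimal in every bounded open set disjoint from $T$. Since $\tilde u$ is locally bounded, $|x|\to\infty$ as $X\to\infty$ in $\Sigma$.

\begin{lemma}\label{lem-density}
There are universal $c,C>0$ such that, whenever $X\in\Sigma$, $r>0$, and $|X|+r$ is large,
\begin{equation*}
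\mathcal{H}^n(\Sigma\cap B_r(X))\leq Cr^n\quad\text{and}\quad\min\{|E\cap B_r(X)|,|B_r(X)\setminus E|\}\geq cr^{n+1}.
\end{equation*}
\end{lemma}

\begin{proof}
If $Y\in\Sigma$ and $|y|\geq4\rho$, then $B_{|y|/2}(Y)$ misses $T$. So Theorem~\ref{thm-min}(i) applies in $B_r(Y)$ for $r\leq|y|/4$. We may therefore assume $r>|x|/4$, which forces $r$ to be large.

For $t=2^i\cdot4\rho\leq5r$, the part of $\Sigma\cap B_r(X)$ where $t\leq|y|<2t$ is covered by $Cr/t$ balls of radius $t/4$ centered in it. These parts have total area at most $\sum_tCrt^{n-1}\leq Cr^n$. The remaining set $\Sigma\cap\{|y|<4\rho\}$ has a fixed finite area. This proves the first estimate.

For the second, we may assume that $|X|$ is large and $r\leq|X|/2$. Indeed, if $r>|X|/2$, the connected unbounded set $\Sigma$ contains a point $X'\in B_{r/2}(X)$ with $|X'|\geq r/4$, and we pass to $B_{r/8}(X')$. Now $E=E^0$ in $B_r(X)$, and $|y|\geq4\rho$ on $\Sigma\cap B_r(X)$. It suffices to find $Y\in\Sigma\cap B_{r/2}(X)$ with $|y|\geq\tau r$, for a small universal $\tau$.

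Suppose instead that $\Sigma\cap B_{r/2}(X)\subset S\coloneqq\{|y|<\tau r\}$. Since $n\geq2$, the set $B_{r/2}(X)\setminus S$ is connected. Say it lies in $E^c$; the other case is symmetric. Move the center of a ball of radius $r/16$ from $X+\frac r4e_1$ towards $X$ until the ball first touches $\Sigma$, at a point $Y$. Call this ball $B$. Then $B\subset E^c$ and
\begin{equation*}
0=H_{E^0}(Y)=-H_B(Y)+2\int_{(E^0)^c\setminus B}k(Y'-Y)\dd Y'.
\end{equation*}
Let $l=C_1\tau r\leq r/8$ with $C_1$ large and universal. The set $B_l(Y)\setminus(B\cup S)$ lies in the domain of integration and has measure at least $|B_l|/4$. Hence $0\geq-Cr^{-s}+c(\tau r)^{-s}$, which is false for small $\tau$.
\end{proof}

\begin{proposition}\label{prop-compact}
Let $X_j\in\Sigma$ and $r_j>0$ satisfy $|X_j|+r_j\to\infty$. Then a subsequence of $E_j=(E-X_j)/r_j$ converges strongly to a set $F$ that is $s$-minimal in $\R^{n+1}$, and $0\in\partial F$. The sets $E^0_j=(E^0-X_j)/r_j$ have the same $L^1_{\mathrm{loc}}$ limit.
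\end{proposition}

\begin{proof}
Strong convergence of a subsequence follows from Lemma~\ref{lem-density}. Fix a ball $B$ and let $T_j=(T-X_j)/r_j$. Along a subsequence, $T_j$ either leaves $B$ or has radius tending to zero. So the convex sets $T_j\cap B$ have volume and $s$-perimeter tending to zero. In particular, $E^0_j\to F$ in $L^1_{\mathrm{loc}}$.

Let $F'$ agree with $F$ outside $B$. Put $U_j=B\setminus T_j$, and compare $E^0_j$ in $U_j$ with $(F'\cap U_j)\cup(E^0_j\setminus U_j)$. We obtain
\begin{equation*}
P_s(E^0_j;U_j)\leq P_s(F';B)+P_s(T_j\cap B;\R^{n+1})+\int_B\int_{(E^0_j\triangle F)\setminus B}k(X-Y)\dd Y\dd X.
\end{equation*}
The last term tends to zero because $k(X-Y)$ is integrable on $B\times B^c$. Fatou's lemma gives $P_s(F;B)\leq P_s(F';B)$.
\end{proof}

\section{Flat ends}\label{sec-flat}

This section proves the following statement.

\begin{theorem}\label{thm-flat}
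If some blow-down of $u$ is a half-space, then Theorem~\ref{thm-main}\textup{(a)} holds.
\end{theorem}

We begin with a linear estimate for almost flat solutions. It does not require minimality. Set $\gamma=(1+s)/2$, $N=\cH-L$, and $\Psi(t)=G(t)-t$. The function $\Psi$ is odd and $|\Psi'(t)|\leq Ct^2$; this splitting is also used by Cozzi--Thompson~\cite[Lemma~2.6]{CT26}. For every $d>0$,
\begin{equation}\label{eq-N}
Ng(x)=2\int_{\R^n}\left[\Psi(q_g(x,x+z))-\Psi\left(-\nabla g(x)\cdot\frac z{|z|}\right)\chi_{D_d}(z)\right]\frac{\mathrm{d}z}{|z|^{n+s}}.
\end{equation}

\begin{lemma}\label{lem-Schauder}
Suppose that $F$ coincides in $D_4\times(-4,4)$ with the subgraph of a smooth function $f$, where $|f|\leq1$ and $\|f\|_{C^{1,\gamma}(D_4)}\leq M$. Suppose that $H_F=0$ on the graph of $f$. Then
\begin{equation*}
\|f\|_{C^{1,\gamma}(D_{1/4})}\leq C(n,s,M)\,\varepsilon,\qquad\varepsilon\coloneqq\|f\|_{L^\infty(D_4)}+\int_{F\triangle\Pi_0}\frac{\mathrm{d}Y}{(1+|Y|)^{n+\sigma}}.
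\end{equation*}
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq-cubic}
\|Ng\|_{C^{\gamma-s}(\R^n)}\leq C\|\nabla g\|_{L^\infty}^2\|g\|_{C^{1,\gamma}(\R^n)}.
\end{equation}
For $|z|<d$, the bracket in \eqref{eq-N} is at most $C\|\nabla g\|_{L^\infty}^2[\nabla g]_{C^\gamma}|z|^\gamma$. Taking $d=1$ gives the supremum bound. To compare $Ng(x)$ with $Ng(x')$, take $d=|x-x'|$ and use, for $|z|\geq d$,
\begin{equation*}
|q_g(x,x+z)-q_g(x',x'+z)|\leq[\nabla g]_{C^\gamma}\,d\,|z|^{\gamma-1}.
\end{equation*}
Both regions contribute at most $C\|\nabla g\|_{L^\infty}^2[\nabla g]_{C^\gamma}d^{\gamma-s}$. This proves \eqref{eq-cubic}.

We may assume $\varepsilon\leq1$. For $r\in\{1,1/4\}$, let $g=\zeta f$, where $\zeta\in C^\infty_c(D_{4r})$ and $\zeta=1$ on $D_{3r}$. If $F_g$ is the subgraph of $g$, then for $x\in D_{2r}$,
\begin{equation*}
\cH g(x)=2\int(\chi_F-\chi_{F_g})(Y)\,k\bigl(Y-(x,f(x))\bigr)\dd Y.
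\end{equation*}
The integrand vanishes in $D_{3r}\times(-4,4)$, so $\|\cH g\|_{C^{0,1}(D_{2r})}\leq C\varepsilon$. We apply the interior Schauder estimate (see \cite{FR24})
\begin{equation*}
\|g\|_{C^{1,\gamma}(D_r)}\leq C\bigl(\|Lg\|_{C^{\gamma-s}(D_{2r})}+\|g\|_{L^\infty(\R^n)}\bigr).
\end{equation*}
Together with \eqref{eq-cubic}, it yields
\begin{equation*}
\|f\|_{C^{1,\gamma}(D_r)}\leq C\varepsilon+C\|f\|_{C^1(D_{4r})}^2\|f\|_{C^{1,\gamma}(D_{4r})}.
\end{equation*}
By interpolation, $\|f\|_{C^1(D_4)}\leq C\varepsilon^{\gamma/(1+\gamma)}\leq C\varepsilon^{1/3}$. The case $r=1$ gives $\|f\|_{C^{1,\gamma}(D_1)}\leq C\varepsilon^{2/3}$, and the case $r=1/4$ then gives the result.
\end{proof}

For the rest of the section, we assume that some blow-down is a half-space.

\begin{lemma}\label{lem-Reifenberg}
We have $\beta_E(X,r)\to0$ as $|X|+r\to\infty$ with $X\in\Sigma$. In particular, every limit in Proposition~\ref{prop-compact} is a half-space.
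\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,\varepsilon_0)$. Choose $\theta\in(0,1/2)$ with $2C(2\theta)^\alpha<\varepsilon$, where $C$ is as in Theorem~\ref{thm-min}(iii). That theorem, Proposition~\ref{prop-compact} and \eqref{eq-semicont} show by contradiction that, for some $R_1$,
\begin{equation*}
|X|+r\geq R_1,\quad\beta_E(X,r)\leq\varepsilon_0\quad\Longrightarrow\quad\beta_E(X,\tau r)\leq\varepsilon\ \text{ for all }\tau\in[\theta^2,\theta].
\end{equation*}
Fix $X\in\Sigma$ and $r$ with $|X|+r\geq R_1$. Since a blow-down is a half-space, $\beta_E(X,R)\leq\varepsilon_0$ for some $R\geq r/\theta$. Applying the implication repeatedly, from scale $R$ down to scale $r$, gives $\beta_E(X,r)\leq\varepsilon$.
\end{proof}

We will use the following observation. Suppose that smooth sets $F_j$ converge strongly to $\Pi_0$, and that their unit normals are uniformly $\gamma$-H\"older continuous, with respect to the Euclidean distance, near a closed cylinder $Q$ centered on $\partial\Pi_0$. Near each of its points in $Q$, the boundary $\partial F_j$ is then a $C^{1,\gamma}$ graph of fixed size over its tangent plane, with $F_j$ on one side. Strong convergence forces the normals to converge uniformly to $e_{n+1}$. Hence, for large $j$,
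\begin{equation}\label{eq-graph}
F_j\text{ is the subgraph in }Q\text{ of a function }f_j,\text{ with }\|f_j\|_{C^{1,\gamma}}\leq C\text{ and }\|f_j\|_{C^1}\to0.
\end{equation}

\begin{lemma}\label{lem-normal}
For $X\in\Sigma\setminus\{0\}$,
\begin{equation*}
\mathcal{K}(X)\coloneqq\sup_{Y\in\Sigma\setminus\{X\}}\frac{|\nu(X)-\nu(Y)|^{1/\gamma}}{|X-Y|}\leq\frac C{|X|}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\mathcal{K}$ is locally bounded. Suppose that $\mathcal{K}(Y_j)|Y_j|\to\infty$, so that $|Y_j|\to\infty$. Put $d_j(X)=|Y_j|/2-|X-Y_j|$, and choose $X_j\in\Sigma$ at which $\mathcal{K}d_j$ exceeds half of its supremum. With $r_j=1/\mathcal{K}(X_j)$, we have $|X_j|\geq|Y_j|/2\geq d_j(X_j)$ and $d_j(X_j)/r_j\to\infty$. Moreover, $\mathcal{K}\leq4/r_j$ in $B_{d_j(X_j)/2}(X_j)$.

By Lemma~\ref{lem-Reifenberg}, after a rotation and along a subsequence, $E_j=(E-X_j)/r_j\to\Pi_0$ strongly. Thus \eqref{eq-graph} holds in every cylinder. The sets $E_j\triangle E^0_j$ leave every ball, so Lemma~\ref{lem-Schauder} applies to $E^0_j$ and shows that $f_j\to0$ in $C^{1,\gamma}_{\mathrm{loc}}(\R^n)$. Consider the supremum defining $r_j\mathcal{K}(X_j)=1$. For each $M$, the points with $|Y-X_j|\leq Mr_j$ contribute $o(1)$, and the others contribute at most $2^{1/\gamma}/M$. This is a contradiction for large $M$.
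\end{proof}

Next we improve flatness towards infinity. The choice of scales follows a device of Serra~\cite{Ser15}; see \cite{FFS26} for related results on classical minimal surfaces. Write $\beta(r)=\beta_E(0,r)$, and let $e(r)$ be the outer unit normal of an optimal half-space. Comparing two optimal half-spaces in $B_r$ gives
\begin{equation}\label{eq-tilt}
|e(r)-e(r')|\leq C(\beta(r)+\beta(r'))\quad\text{for }r\leq r'\leq2r.
\end{equation}

\begin{proposition}\label{prop-decay}
We have $\beta(R)\leq CR^{-2/3}$ for all $R>0$.
\end{proposition}

\begin{proof}
Suppose not, and let $\Theta(R)=\sup_{r\geq R}\beta(r)$. There are $S_j\to\infty$ such that $S_j^{2/3}\Theta(S_j)\to\infty$ and $r^{2/3}\Theta(r)\leq2S_j^{2/3}\Theta(S_j)$ for $r\leq S_j$. Pick $R_j\geq S_j$ with $\beta_j\coloneqq\beta(R_j)\geq\Theta(S_j)/2$. Then
\begin{equation*}
\beta_j\to0,\qquad R_j^{2/3}\beta_j\to\infty,\qquad\beta(rR_j)\leq4\beta_j\max\{1,r^{-2/3}\}\quad\text{for all }r>0.
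\end{equation*}
Let $E_j$ and $E^0_j$ be the sets $E/R_j$ and $E^0/R_j$, rotated so that $e(R_j)$ becomes $e_{n+1}$. Summing \eqref{eq-tilt} over dyadic scales, we find
\begin{equation}\label{eq-trap}
E_j\triangle\Pi_0\subset\{|y_{n+1}|\leq C\beta_j\omega(|Y|)\},\qquad\omega(r)=r^{1/3}+r^{1+s/2}.
\end{equation}
The set $E_j\triangle E^0_j$ lies in $B_{C/R_j}$, so its measure is $o(\beta_j)$.

Let $A_t=\{t<|y|<1/t\}\subset\R^n$. By Lemma~\ref{lem-normal} and \eqref{eq-graph}, for large $j$ the set $E_j$ is the subgraph of a function $f_j$ in $A_t\times(-1,1)$. Lemma~\ref{lem-Schauder}, applied to $E^0_j$, and \eqref{eq-trap} give $\|f_j\|_{C^{1,\gamma}(A_t)}\leq C_t\beta_j$. Along a subsequence, $f_j/\beta_j\to v$ in $C^{1,\gamma'}_{\mathrm{loc}}(\R^n\setminus\{0\})$ for some $\gamma'\in(s,\gamma)$, and $|v(x)|\leq C\omega(|x|)$.

Fix $x\neq0$ and a small $t$. For large $j$, the set $E_j$ differs from the subgraph of $f_j\chi_{A_t}$ only at points of the set in \eqref{eq-trap} with $|Y|\leq2t$ or $|Y|\geq1/t$. Since $H_{E^0_j}(x,f_j(x))=0$, it follows that
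\begin{equation*}
|\cH(f_j\chi_{A_t})(x)|\leq C_x\beta_j(t^n+t^{s/2})+o(\beta_j).
\end{equation*}
By \eqref{eq-N}, $N(f_j\chi_{A_t})(x)=O(\beta_j^3)$. Dividing by $\beta_j$ and letting first $j\to\infty$ and then $t\to0$, we get $Lv(x)=0$. By Theorem~\ref{thm-linear}, $v$ is affine, and the bound $|v|\leq C\omega$ makes it linear.

Therefore, in $B_1$, the set $E_j$ differs from the half-space $\{y_{n+1}<\beta_jv(y)\}$ only within distance $o(\beta_j)$ of its boundary. This follows from uniform convergence where $|y|\geq t$, and from \eqref{eq-trap} where $|y|\leq t$, with $t$ arbitrarily small. It contradicts $\beta_{E_j}(0,1)=\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flat}]
\emph{Step 1: expansion over the limiting hyperplane.} By Proposition~\ref{prop-decay} and \eqref{eq-tilt}, there is a unit vector $e$ with $|e(R)-e|\leq CR^{-2/3}$. At this point $e$ could be horizontal. We use orthonormal coordinates $(\xi,\xi_{n+1})$ with last axis $e$. By Lemma~\ref{lem-normal} and \eqref{eq-graph}, $E^0$ agrees outside a bounded set with the subgraph of some $f\in C^\infty(\R^n)$. This function satisfies scale-invariant $C^{1,\gamma}$ bounds, and
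\begin{equation*}
|f(\xi)|\leq C\langle\xi\rangle^{1/3},\qquad|\cH f(\xi)|\leq C\langle\xi\rangle^{-n-\sigma}.
\end{equation*}

Suppose that $|f|\leq C\langle\xi\rangle^{-\theta}$ for some $\theta\in[-1/3,n-\sigma]$. For large $|\xi|$, apply Lemma~\ref{lem-Schauder} to $E^0$ around $(\xi,0)$ at scale $R=|\xi|/8$. The quantity $\varepsilon$ there is at most
\begin{equation*}
CR^{-\theta-1}+CR^s\int_{\R^n}\frac{|f(y)|\dd y}{(R+|y|)^{n+\sigma}}+CR^{-n-1}\leq CR^{-\theta-1}.
\end{equation*}
Hence
\begin{equation}\label{eq-gradient}
\|\nabla f\|_{L^\infty(D_{R/4}(\xi))}+R^\gamma[\nabla f]_{C^\gamma(D_{R/4}(\xi))}\leq CR^{-\theta-1}.
\end{equation}
Using \eqref{eq-N} with $d=R/4$ and $|\Psi(t)|\leq C|t|^3$, we obtain
\begin{equation}\label{eq-Ndecay}
|Nf(\xi)|\leq CR^{-3\theta-3-s}+C\int_{\R^n}\frac{|f(\xi)|^3+|f(y)|^3}{(R+|y|)^{n+3+s}}\dd y\leq CR^{-m},
\end{equation}
where $m=\min\{3\theta+3+s,\,n+\sigma\}>\sigma$. Thus $|Lf|\leq C\langle\xi\rangle^{-m}$. Splitting the convolution in the usual way gives $|\Phi*Lf|\leq C\langle\xi\rangle^{-\theta'}$ whenever $\theta'<m-\sigma$ and $\theta'\leq n-\sigma$. We may take $\theta'=\min\{\theta+1,n-\sigma\}>0$.

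We start from $\theta=-1/3$. The function $f-\Phi*Lf$ is annihilated by $L$ and grows sublinearly, so it is constant by Theorem~\ref{thm-linear}. We translate the coordinates along $e$ to make this constant zero. Then $f=\Phi*Lf$, and finitely many repetitions of the argument reach $\theta=n-\sigma$. For this value, $3\theta+3+s=3n-2s>n+\sigma$ because $n\geq2$. So $|Lf|\leq C\langle\xi\rangle^{-n-\sigma}$, and $Lf$ has a finite first moment. We use $|\Phi(\xi-y)-\Phi(\xi)|\leq C|y||\xi|^{s-n}$ for $|y|\leq|\xi|/2$; the remaining $y$ contribute $O(|\xi|^{-n})$. The result is
\begin{equation}\label{eq-f}
f(\xi)=\Phi(\xi)\int_{\R^n}Lf\dd y+O(|\xi|^{s-n}),\qquad\nabla f(\xi)=O(|\xi|^{s-n}),
\end{equation}
where the second bound is \eqref{eq-gradient}.

\emph{Step 2: the original coordinates.} By \eqref{eq-f}, $\Sigma$ lies within bounded distance of the hyperplane $\{\xi_{n+1}=0\}$. Since $\Sigma$ projects onto all of $\R^n$, this hyperplane is not vertical. It is the graph of some $\ell(x)=a\cdot x+b$. Put $W=(1+|a|^2)^{1/2}$ and $|x|_a=(|x|^2+(a\cdot x)^2)^{1/2}$. At a distant point $(x,u(x))$, we have $u(x)-\ell(x)=Wf(\xi)$, $|\xi|=|x|_a+O(1)$, and $|\nu-e|\leq C|\nabla f(\xi)|$. Hence $v=u-\ell$ satisfies, for some $c_*\in\R$,
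\begin{equation*}
v(x)=c_*\kappa|x|_a^{\sigma-n}+O(|x|^{s-n}),\qquad\nabla v(x)=O(|x|^{s-n}).
\end{equation*}

\emph{Step 3: the coefficient.} Let $\eta\in C^\infty_c(D_2)$ equal $1$ on $D_1$, and use $\eta_R=\eta(\cdot/R)$ in \eqref{eq-flux}. We expand
\begin{equation*}
G(q_u)=G(q_\ell)+G'(q_\ell)q_v+O(q_v^2).
\end{equation*}
The first term contributes nothing, since $\cH\ell=0$. In the last term, the pairs with $|x-y|<R/2$ and $\eta_R(x)\neq\eta_R(y)$ have $|q_v|\leq CR^{s-n}$, and contribute $O(R^{s-n})$. Since $v^2\leq C\langle x\rangle^{\sigma-n}$, the other pairs contribute at most
\begin{equation*}
C\int_{D_{2R}}\int_{\R^n}\frac{v(x)^2+v(y)^2}{(R+|y|)^{n+2+s}}\dd y\dd x\leq\frac CR.
\end{equation*}
For the middle term, note that $G'(q_\ell)|x-y|^{-n-\sigma}=|x-y|_a^{-n-\sigma}$. Let $L_a$ be the operator \eqref{eq-L} with this kernel. By scaling and dominated convergence,
\begin{equation*}
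\cF(u)=\lim_{R\to\infty}\int R^{n-\sigma}v(Rx)L_a\eta(x)\dd x=c_*\int\kappa|x|_a^{\sigma-n}L_a\eta(x)\dd x=\frac{c_*}{W^2}.
\end{equation*}
In the last step we changed both variables by a linear map that turns $|\cdot|_a$ into $|\cdot|$. Such a map has Jacobian $W$. Thus $c_*=(1+|a|^2)\cF(u)$.
\end{proof}

\section{Singular ends}\label{sec-sing}

In this section, we treat the case in which no blow-down is a half-space, and we complete the proof of Theorem~\ref{thm-main}.

For $X\in\Sigma$ with $|X|$ large and a bounded smooth function $\phi$ on $\Sigma$, define
\begin{align*}
\cJ\phi(X)&=\pv\int_\Sigma\bigl(\phi(X)\,\nu(X)\cdot\nu(Y)-\phi(Y)\bigr)k(Y-X)\dd\mathcal{H}^n(Y),\\
\mathfrak{c}(X)&=\frac12\int_\Sigma|\nu(X)-\nu(Y)|^2k(Y-X)\dd\mathcal{H}^n(Y).
\end{align*}
Up to sign, these are the nonlocal Jacobi operator and its potential; see D\'avila--del Pino--Wei~\cite{DdPW18}. The integrals converge at infinity by Lemma~\ref{lem-density}. Let $w=\nu\cdot e_{n+1}>0$ and $h=H_E$. For large $|X|$, we have $h(X)=2\int(\chi_{E^0}-\chi_E)(Y)k(Y-X)\dd Y$, so
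\begin{equation}\label{eq-h}
|h(X)|+|X||\nabla_\Sigma h(X)|\leq C|X|^{-n-\sigma}.
\end{equation}

We need two consequences of the divergence theorem. The first one is the computation behind the Jacobi equation in \cite{CC19}.

\begin{lemma}\label{lem-identities}
Let $X\in\Sigma$ with $|X|$ large. Then $\cJ w(X)=-\frac12\nabla_\Sigma h(X)\cdot e_{n+1}$. Moreover, if $A=\lambda I+S$ with $S$ antisymmetric, then
\begin{equation*}
\pv\int_\Sigma A(Y-X)\cdot\nu(Y)\,k(Y-X)\dd\mathcal{H}^n(Y)=\frac s2\lambda h(X).
\end{equation*}
\end{lemma}

\begin{proof}
Define $h_\varepsilon$ on $\R^{n+1}$ like $h$, with $k$ replaced by a smooth radial truncation $k_\varepsilon$ at scale $\varepsilon$. Then $\nabla h_\varepsilon(X)=2\int_\Sigma\nu(Y)k_\varepsilon(Y-X)\dd\mathcal{H}^n(Y)$, and so
\begin{equation*}
\nabla_\Sigma h_\varepsilon(X)=2\int_\Sigma\bigl(\nu(Y)-(\nu(Y)\cdot\nu(X))\nu(X)\bigr)k_\varepsilon(Y-X)\dd\mathcal{H}^n(Y).
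\end{equation*}
The surface is smooth, and the leading term of the integrand at $Y=X$ is odd in tangent coordinates. Hence $h_\varepsilon$ and $\nabla_\Sigma h_\varepsilon$ converge locally uniformly on $\Sigma$. The last component of the limit gives the first identity.

For the second, put $Z=Y-X$. The field $SZ\,k(Z)$ is divergence free and tangent to the spheres about $X$, so it contributes nothing. Also $\operatorname{div}(Zk(Z))=-sk(Z)$. Integrate this over the parts of $E$ and of $E^c$ in $\{\varepsilon<|Z|<R\}$ and subtract. The terms on the two spheres are $O(\varepsilon^{1-s})$ and $O(R^{-s})$, and the identity follows.
\end{proof}

We have no curvature bound for $\Sigma$, so the first-order part of $\cJ\psi$ is not controlled even for smooth $\psi$. The next lemma cancels it against an infinitesimal rotation and dilation. A similar idea underlies Caffarelli's sup-convolutions of variable radius~\cite{Caf87}.

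\begin{lemma}\label{lem-barrier}
Let $X\in\Sigma$ with $|X|$ large, and let $\psi$ be a bounded smooth function on $\R^{n+1}$ with $\psi(X)>0$. Put $p=\nabla\psi(X)$. Suppose that, for some $\mu>0$ and all $Z\in\R^{n+1}$,
\begin{equation*}
|p|\leq\frac\mu{|X|},\qquad|p|^2\leq\frac{\mu\psi(X)}{|X|^2},\qquad\psi(X)+p\cdot Z-\psi(X+Z)\leq\mu\min\left\{\frac{|Z|^2}{|X|^2},\frac{|Z|}{|X|}\right\}.
\end{equation*}
Then $\cJ\psi(X)\leq-\frac12\mathfrak{c}(X)\psi(X)+C\mu|X|^{-\sigma}$ with $C$ universal. How large $|X|$ must be does not depend on $\psi$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(X)$, $\nu'=\nu(Y)$ and $Z=Y-X$, and let $m(Z)$ be the minimum in the statement. Decompose $p=\lambda\nu+\tau$ with $\tau\perp\nu$, and set
\begin{equation*}
AZ=\lambda Z+(\tau\cdot Z)\nu-(\nu\cdot Z)\tau.
\end{equation*}
Then $AZ\cdot\nu=p\cdot Z$ and $|AZ|\leq|p||Z|$. Therefore
\begin{equation*}
\psi(X)\,\nu\cdot\nu'-\psi(Y)+AZ\cdot\nu'=-\tfrac12\psi(X)|\nu-\nu'|^2+\bigl[\psi(X)+p\cdot Z-\psi(Y)\bigr]+AZ\cdot(\nu'-\nu).
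\end{equation*}
The last term is at most $2|p||Z|$. It is also at most $\frac14\psi(X)|\nu-\nu'|^2+|p|^2|Z|^2/\psi(X)$. So the right-hand side does not exceed $-\frac14\psi(X)|\nu-\nu'|^2+3\mu\,m(Z)$. We integrate against $k(Z)$ over $\Sigma$. By Lemma~\ref{lem-density}, $\int_\Sigma m(Z)k(Z)\dd\mathcal{H}^n\leq C|X|^{-\sigma}$. By Lemma~\ref{lem-identities} and \eqref{eq-h}, the integral of $AZ\cdot\nu'\,k(Z)$ is at most $\mu|X|^{-\sigma}$ in absolute value.
\end{proof}

Let
\begin{equation*}
V(R)=\int_{\Sigma\cap B_R}w\dd\mathcal{H}^n=|\{x\in\R^n:|x|^2+\tilde u(x)^2<R^2\}|.
\end{equation*}
Lemma~\ref{lem-barrier} gives an exterior form of the weak Harnack inequalities for $w$ of Bombieri--Giusti~\cite{BG72} and Cabr\'e--Cozzi~\cite{CC19}.

\begin{lemma}\label{lem-Harnack}
For $X_0\in\Sigma$ with $|X_0|$ large,
\begin{equation*}
V(|X_0|/4)\leq C|X_0|^nw(X_0)\quad\text{and}\quad|\cJ w(X_0)|\leq C|X_0|^{-\sigma-1}w(X_0).
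\end{equation*}
\end{lemma}

\begin{proof}
Let $R=|X_0|$ and $\psi(Y)=\zeta((Y-X_0)/R)^2$, where $\zeta\in C^\infty_c(B_{1/2})$ and $\zeta(0)=1$. The minimum $t$ of $w/\psi$ over $\Sigma\cap\{\psi>0\}$ is attained at some point $X$, and $t\leq w(X_0)$. The function $w-t\psi$ is nonnegative, vanishes at $X$, and equals $w$ in $B_{R/4}$. Lemma~\ref{lem-barrier} with $\mu=C$ gives
\begin{equation*}
\cJ w(X)=t\cJ\psi(X)-\int_\Sigma(w-t\psi)(Y)k(Y-X)\dd\mathcal{H}^n\leq CtR^{-\sigma}-cR^{-n-\sigma}V(R/4).
\end{equation*}
On the other hand, $|\cJ w(X)|\leq C|X|^{-n-\sigma-1}$ by Lemma~\ref{lem-identities} and \eqref{eq-h}. Thus $V(R/4)\leq CR^nw(X_0)+C/R$. Since $V$ is positive and nondecreasing, the last term can be absorbed. In particular $w(X_0)\geq cR^{-n}$, which gives the second estimate.
\end{proof}

\begin{lemma}\label{lem-Hardy}
Suppose that no blow-down is a half-space. Then $\inf_\Sigma w=0$, and there is a universal $c_0>0$ such that $\mathfrak{c}(X)\geq c_0|X|^{-\sigma}$ for all $X\in\Sigma$ with $|X|$ large.
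\end{lemma}

\begin{proof}
The family of blow-downs is closed under dilations and $L^1_{\mathrm{loc}}$ limits. Hence no blow-down has a half-space as a blow-up at the origin. If $\inf w>0$, then the blow-downs are $s$-minimal Lipschitz subgraphs. These are smooth by Theorem~\ref{thm-graphs}, which is a contradiction. Likewise, Theorem~\ref{thm-min}(iii) shows that $\beta_F(0,1)>\varepsilon_0$ for every blow-down $F$.

We claim that there is a universal $c_1>0$ such that
\begin{equation*}
\int_{\partial^*F\cap B_3}(1-\nu_F\cdot e)\dd\mathcal{H}^n\geq2c_1
\end{equation*}
for all unit vectors $e$ and all $s$-minimal sets $F$ in $\R^{n+1}$ with $0\in\partial F$ and $\beta_F(0,1)>\varepsilon_0$. The left-hand side equals $(|D\chi_F|+e\cdot D\chi_F)(B_3)$ and is lower semicontinuous. If the claim failed along a sequence $F_j$, Theorem~\ref{thm-min}(i) and (ii) would give a strong limit $F$ with $0\in\partial F$ and constant normal in $B_3$. Then $\beta_F(0,2)=0$, contradicting \eqref{eq-semicont}.

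By Proposition~\ref{prop-compact} and lower semicontinuity again, $\int_{\Sigma\cap B_{3R}}(1-\nu\cdot e)\dd\mathcal{H}^n\geq c_1R^n$ for all large $R$ and all $e$. Taking $R=|X|$ and $e=\nu(X)$ yields $\mathfrak{c}(X)\geq c_1R^n(4R)^{-n-\sigma}$.
\end{proof}

We now compare $w$ with a power of $|X|$. The two functions are ordered only in a ball, and the rest of $\Sigma$ enters through a tail term, as in \cite[Theorem~1.7]{KL25}.

\begin{proposition}\label{prop-V}
There is a universal $\delta_1\in(0,1)$ with the following property. If no blow-down is a half-space, then $V(R)\leq CR^{n-\delta_1}$ for all large $R$.
\end{proposition}

\begin{proof}
For $\Lambda>0$, let $\psi(Y)=(1+|Y|^2/\Lambda^2)^{-\delta_1/2}$. Then $|\nabla\psi(X)|\leq\delta_1\psi(X)/|X|$. Moreover, $\psi$ is a convex function both of $\Lambda^2+|Y|^2$ and of $(\Lambda^2+|Y|^2)^{1/2}$, so
\begin{equation*}
\psi(X+Z)\geq\psi(X)+\nabla\psi(X)\cdot Z-\frac{\delta_1\psi(X)|Z|^2}{2|X|^2},\qquad\psi(X+Z)\geq\psi(X)-\frac{\delta_1\psi(X)|Z|}{|X|}.
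\end{equation*}
Thus Lemma~\ref{lem-barrier} applies with $\mu=2\delta_1\psi(X)$. Using also Lemmas~\ref{lem-Harnack} and~\ref{lem-Hardy}, we can fix a universal $\delta_1$ and a radius $R_1$, independent of $\Lambda$, such that
\begin{equation}\label{eq-subsuper}
\cJ\psi\leq-\frac{c_0}4|X|^{-\sigma}\psi\quad\text{and}\quad\cJ w\geq-\frac{c_0}8|X|^{-\sigma}w\quad\text{on }\Sigma\setminus B_{R_1}.
\end{equation}
Since $\inf w=0$, there is $X_0\in\Sigma$ with $2w(X_0)<\min_{\Sigma\cap\overline B_{R_1}}w$. We take $\Lambda=|X_0|$, so that $\psi(X_0)\geq1/2$.

For $R\geq\Lambda$, let $t$ be the minimum of $w/\psi$ on $\Sigma\cap\overline B_R$, attained at $X$. Then $w(X)\leq t\leq2w(X_0)$, and hence $|X|>R_1$. We have $w-t\psi\geq0$ in $B_R$, and $w-t\psi\geq-t\psi(X)=-w(X)$ outside $B_R$. If $|X|\leq R/2$, this gives
\begin{equation*}
\cJ w(X)\leq t\cJ\psi(X)+w(X)\int_{\Sigma\setminus B_R}k(Y-X)\dd\mathcal{H}^n\leq w(X)\left(-\frac{c_0}4|X|^{-\sigma}+CR^{-\sigma}\right).
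\end{equation*}
Comparing with \eqref{eq-subsuper}, we find that in all cases $|X|\geq\theta R$ for a universal $\theta>0$. So $w(X)=t\psi(X)\leq CR^{-\delta_1}$, and Lemma~\ref{lem-Harnack} gives $V(\theta R/4)\leq CR^{n-\delta_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The two alternatives clearly exclude each other. If some blow-down is a half-space, then (a) holds by Theorem~\ref{thm-flat}. Suppose that none is.

By Proposition~\ref{prop-V}, $|\partial_{n+1}\chi_E|(B_R)=V(R)=o(R^n)$. Hence every blow-down has the form $F\times\R$. The set $F$ is $s$-minimal by Proposition~\ref{prop-compact} and Theorem~\ref{thm-min}(iv). The origin is a singular point of $\partial F$, since otherwise a half-space would be a blow-down.

Let $\delta=\delta_1/n$. Then
\begin{equation*}
|\{x\in D_R:|\tilde u|\leq R^{1+\delta}\}|\leq V(2R^{1+\delta})\leq CR^{n-\delta_1^2/n}.
\end{equation*}
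By Lemma~\ref{lem-density} with $X=0$, both $\{x\in D_R:\tilde u>-R\}$ and $\{x\in D_R:\tilde u<R\}$ have measure at least $cR^n$. Up to sets of measure $o(R^n)$, we therefore have $\tilde u>R^{1+\delta}$ on the first and $\tilde u<-R^{1+\delta}$ on the second. Since $\tilde u=u$ outside $D_\rho$, (b) follows.
\end{proof}

Corollary~\ref{cor-Bers} now follows from Theorem~\ref{thm-min}(iv) and \cite{SV13,CV13}, because each of its hypotheses rules out (b).

\section{Exterior Dirichlet problem}\label{sec-Dirichlet}

In this section, we prove Theorem~\ref{thm-Dirichlet}. We need a comparison principle that allows jumps at the boundary, and a barrier that fixes the hyperplane at infinity.

\begin{lemma}\label{lem-comparison}
Let $\Omega\subset\R^n$ be open, with $\partial\Omega$ compact and $\mathcal{H}^{n-s}(\partial\Omega)=0$. Let $u,v\in L^\infty_{\mathrm{loc}}(\R^n)\cap C^\infty(\Omega)$ satisfy $\cH u\leq\cH v$ in $\Omega$, $u\leq v$ on $\Omega^c$, and $\limsup_{|x|\to\infty}(u-v)\leq0$. Then $u\leq v$.
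\end{lemma}

\begin{proof}
For $t>0$, the function $z=(u-v-t)_+$ is bounded, has bounded support, and vanishes outside $\Omega$. Cover $\partial\Omega$ by finitely many balls with $\sum r_i^{n-s}$ small. This produces Lipschitz functions $\eta_j:\R^n\to[0,1]$ that vanish near $\partial\Omega$ and satisfy $1-\eta_j\to0$ in $W^{s,1}(\R^n)$.

Let $\Gamma=G(q_u)-G(q_v)$. This function is bounded, and $\Gamma(x,y)(z(x)-z(y))\geq0$, with equality only if $z(x)=z(y)$. Using $\phi=\eta_jz$ in \eqref{eq-weak}, we get
\begin{equation*}
\iint\eta_j(x)\Gamma(x,y)\frac{z(x)-z(y)}{|x-y|^{n+s}}\dd y\dd x\leq C\|z\|_{L^\infty}[\eta_j]_{W^{s,1}(\R^n)}\to0.
\end{equation*}
By Fatou's lemma, $z$ is constant, and hence zero. Now let $t\to0$.
\end{proof}

\begin{lemma}\label{lem-super}
Let $\ell(x)=a\cdot x+b$ and $M>0$. There is $\overline u\in C^\infty(\R^n)$ such that $\cH\overline u\geq0$ and $\overline u\geq\ell$ in $\R^n$, $\overline u\geq M$ on $K$, and $\overline u-\ell\to0$ at infinity.
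\end{lemma}

\begin{proof}
The function $\psi(\xi)=\langle\xi\rangle^{\sigma-n}$ is the fractional Sobolev extremal, and it satisfies $L\psi=c\langle\xi\rangle^{-n-\sigma}$ with $c>0$; see Lieb~\cite{Lie83}. The computation \eqref{eq-Ndecay} with $\theta=n-\sigma$ gives $|N(\varepsilon\psi)|\leq C\varepsilon^3\langle\xi\rangle^{-n-\sigma}$. Fix $\varepsilon>0$ so small that $\cH(\varepsilon\psi)\geq0$ and $\varepsilon|a|\|\nabla\psi\|_{L^\infty}\leq1/2$.

Take orthonormal coordinates $(\xi,\xi_{n+1})$ in which the subgraph of $\ell$ is $\{\xi_{n+1}<0\}$. For $\Lambda>0$, the set $\{\xi_{n+1}<\Lambda\varepsilon\psi(\xi/\Lambda)\}$ has nonnegative nonlocal mean curvature. By the slope bound, the component of its outer normal along the original vertical direction is bounded below by a positive constant. So this set is the subgraph of a smooth function $\overline u\geq\ell$, and $\overline u-\ell\to0$ at infinity. For large $\Lambda$, it contains $K\times\{M\}$.
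\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Dirichlet}]
Uniqueness follows from Lemma~\ref{lem-comparison} with $\Omega=\R^n\setminus K$.

For existence, let $\overline u$ be given by Lemma~\ref{lem-super} with $M>\|\varphi\|_{L^\infty(K)}$. Let $-\underline u$ be the corresponding function for $-\ell$. Exhaust $\R^n\setminus K$ by smooth bounded open sets $\Omega_j$. By Theorem~\ref{thm-graphs}, there is a locally bounded solution $u_j$ in $\Omega_j$ that equals $\varphi$ on $K$ and $\ell$ on the rest of $\Omega_j^c$. Lemma~\ref{lem-comparison} gives $\underline u\leq u_j\leq\overline u$.

By the gradient estimate, a subsequence converges locally uniformly in $\R^n\setminus K$ to a locally Lipschitz function $u$. We set $u=\varphi$ on $K$. Since $G$ is bounded, we can pass to the limit in the right-hand side of \eqref{eq-weak} by dominated convergence. Theorem~\ref{thm-graphs} shows that $u$ is an exterior solution. Finally, $\underline u\leq u\leq\overline u$ implies that $u-\ell\to0$ at infinity.
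\end{proof}

\end{document}
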